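\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\oo}{\mathbf o}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Td}{T_{\rm div}}
\newcommand{\Dc}{D_{\rm cycl}}
\newcommand{\dfGC}{{\rm dfGC}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1][Proof.]{\par\medskip\noindent{\it #1}\ }
\newcommand{\epf}{~$\square$\par\medskip}

\title{Which formality morphisms are cyclic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact range of the theorem of Felder and Shoikhet that
Kontsevich's formality morphism sends divergence-free polyvector fields to
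cyclic cochains. It holds if and only if the angle function differs from the
harmonic one by a function of the hyperbolic distance. For these angle
functions, the admissible volume forms are those whose density has affine
logarithm. Up to homotopy no condition on the morphism is needed: over any
field of characteristic zero, every stable formality morphism gives a solution
of the cyclic formality conjecture, unique up to homotopy. Hence the solutions
given by graphs form a torsor over the Grothendieck--Teichm\"uller group. We
also obtain a universal closed star-product with rational coefficients.
\end{abstract}

\section{Cyclic formality morphisms}\label{s1}

Let $T$ and $D$ be the dg Lie algebras of polyvector fields and of
polydifferential operators on $\R^d$, graded as in \cite{K}. A volume form
$\Omega$ singles out a subalgebra in each of them. The subalgebra
$\Td\subset T$ consists of the divergence-free fields. The subalgebra
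$\Dc\subset D$ consists of the {\it cyclic} cochains \cite{Sh}, those $\eta$
for which
$$
\int f_0\,\eta(f_1,\dots,f_m)\,\Omega=(-1)^m\int f_m\,\eta(f_0,\dots,f_{m-1})\,\Omega
$$
for all compactly supported $f_0,\dots,f_m$. Unless we say otherwise, $\Omega$
is constant.

Kontsevich's $L_\infty$-quasi-isomorphism $\U^\varphi:T\to D$ depends on an
{\it angle function} \cite[Section 6.2]{K}. This is a smooth map
$\varphi(p,q)\in\R/2\pi\Z$ on the compactified space $\overline C_{2,0}$ of
pairs of points of the upper half-plane, taken modulo real translations and
dilations. It must be the Euclidean angle on the stratum where $q$ collides
with $p$, and constant on the stratum where $p$ reaches the real axis. Only
$d\varphi$ matters, so we ignore additive constants. The basic example is the
harmonic angle function $\varphi^h(p,q)=\arg\frac{q-p}{q-\bar p}$.

Felder and Shoikhet \cite{FS} proved that $\U^{\varphi^h}$ maps $\Td$ to
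$\Dc$. They suggested that no other angle function has this property, and they
noted that their proof breaks down for a general volume form. Willwacher and
Calaque \cite{WC} extended this morphism to an $L_\infty$-quasi-isomorphism
$$
(T[u],u\dv)\longrightarrow \Dc,\qquad \deg u=2,
$$
and so proved Kontsevich's cyclic formality conjecture. Campos \cite{C} added
compatibility with the Batalin--Vilkovisky structures. All these results rest
on the harmonic angle function and on its real weights. We ask which other
morphisms could take its place.

\st{Definition.} An angle function $\varphi$ is a {\it radial twist} if
$\varphi(p,q)-\varphi^h(p,q)$ depends only on the hyperbolic distance
$r(p,q)$.

\medskip
For example, $\varphi^h+F(r)$ is a radial twist for every
$F\in C_c^\infty(0,\infty)$.

\st{Theorem A.} {\it
\begin{enumerate}
\item[(1)] The morphism $\U^\varphi$ maps $\Td$ to $\Dc$ in all dimensions $d$
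if and only if $\varphi$ is a radial twist. The condition is already necessary
for the second Taylor component to be cyclic. Distinct radial twists give
distinct morphisms.
\item[(2)] Let $\varphi$ be a radial twist, let $d\ge2$, and let
$\Omega=e^\lambda dx_1\wedge\dots\wedge dx_d$. Then $\U^\varphi$ maps $\Td$ to
$\Dc$, both taken with respect to $\Omega$, if and only if $\lambda$ is an
affine function.
\end{enumerate}}

Thus the suggestion of \cite{FS} is false, and the radial twists are the only
counterexamples.

Angle functions give only a small part of all formality morphisms. Let $\K$ be
a field of characteristic zero. A {\it stable formality morphism} over $\K$ is
an $L_\infty$-morphism $T\to D$ given, in all dimensions at once, by a sum of
Kontsevich graphs with weights in $\K$, whose first component is the
Hochschild--Kostant--Rosenberg (HKR) map. Dolgushev proved that such morphisms
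exist over $\Q$ \cite{D2}. He also proved that their homotopy classes form a
torsor over the Grothendieck--Teichm\"uller group ${\rm GRT}_1(\K)$
\cite[Theorem 6.8, Corollary 6.9]{D1}, using Willwacher's theorem \cite{W1}.

\st{Definition.} A stable formality morphism is {\it cyclic} if it maps $\Td$
to $\Dc$. A {\it full cyclic formality morphism} is an $L_\infty$-morphism
$T[u]\to\Dc$ given by graphs, possibly with loops, whose restriction to $\Td$
begins with the HKR map. Homotopies are given by graphs too, and a homotopy is
{\it cyclic} if it takes values in $\Dc$ on $\Td$. Precise definitions are in
Sections \ref{s31} and \ref{s35}.

\st{Theorem B.} {\it Let $\K$ be any field of characteristic zero.
\begin{enumerate}
\item[(1)] Every stable formality morphism is homotopic to a cyclic one. Two
cyclic ones that are homotopic are cyclically homotopic.
\item[(2)] Every cyclic stable formality morphism, restricted to $\Td$,
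extends to a full cyclic formality morphism. Restriction is a bijection on
cyclic homotopy classes. For $\K\subset\C$, every full cyclic formality
morphism is a quasi-isomorphism.
\end{enumerate}}

\st{Corollary.} {\it The homotopy classes of full cyclic formality morphisms
over $\K$ form a ${\rm GRT}_1(\K)$-torsor. In particular, the cyclic formality
conjecture for $\R^d$ has a solution with rational weights.}

\st{Remark.} The closest earlier results of this kind are the extension of
every homotopy class to Hochschild chains \cite{W3} and the action of
${\rm GRT}_1$ on $T[u]$ \cite{MW}. Over $\R$ and $\C$, the existence of a full
cyclic morphism in each class can also be assembled from \cite{D1,MW,WC}; we
do this in Section \ref{s41}. That argument gives neither uniqueness nor
rationality. Our proof of Theorem B uses no configuration space integrals,
except that we quote \cite{WC} for its last sentence.

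\st{Remark.} Theorem A, like the suggestion in \cite{FS}, concerns the
$L_\infty$-morphism, and its proof uses polyvector fields of arbitrarily high
degree. We have not been able to decide whether cyclicity of the star-products
alone forces $\varphi$ to be a radial twist.

\medskip
Theorem A is proved in Section \ref{s2} and Theorem B in Section \ref{s3}.
Section \ref{s4} treats manifolds and closed star-products.

\section{Geometry of cyclic angle functions}\label{s2}

\subsection{}\label{s21}
A {\it graph} of type $(n,m)$, with $n\ge1$ and $m\ge0$, has aerial vertices
$1,\dots,n$ and boundary vertices $\bar1,\dots,\bar m$. Every edge starts at
an aerial vertex, and until Section \ref{s35} there are no loops. We regard a
graph as a monomial in odd variables $e_{iv}$, one for each possible edge
$i\to v$. Write polyvector fields as functions of the $x_k$ and of odd
variables $\theta_k$. Then $e_{iv}$ acts on
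$\gamma_1\otimes\dots\otimes\gamma_n\otimes f_1\otimes\dots\otimes f_m$ as
$\sum_k\partial_{\theta_k}^{(i)}\partial_{x_k}^{(v)}$. To get the operator of
a graph, apply its monomial, put $\theta=0$, and multiply the factors.

These operators are linearly independent, even on $\Td$, when all dimensions
are considered together. Indeed, given a graph, take one coordinate for each
edge. At each vertex put the product of the $x_e$ over the incoming edges and
of the $\theta_e$ over the outgoing edges. These fields are divergence-free,
and no other graph of the same type is nonzero on them at the origin.

Adjoin a vertex $\bar0$ carrying $f_0$, and integrate against $\Omega$. For
divergence-free $\gamma_i$, integration by parts gives
\begin{equation}\label{ibp}
\sum_{v\ne i}e_{iv}=0,
\end{equation}
where $v$ runs over all other vertices, including $\bar0$. This relation
eliminates $e_{i\bar0}$. So the rotation of $f_0,\dots,f_m$ acts on linear
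combinations of graphs.

Let $C_{n,m}$ be Kontsevich's space of configurations of points
$p_1,\dots,p_n$ in the half-plane and $t_1<\dots<t_m$ on the real axis. Let
$\omega_{iv}$ be the form $d\varphi/2\pi$ of the edge $i\to v$, and put
$\omega_{i\bar0}=0$. The component of type $(n,m)$ of $\U^\varphi$ is
$\int_{C_{n,m}}\exp\sum\omega_{iv}e_{iv}$, up to signs that depend only on
$n$, $m$ and the degrees of the $\gamma_i$. Define a substitution of symbols by
$$
\rho\,\omega_{iv}=\omega_{i,v+1}-\omega_{i\bar1},
$$
where $v+1=v$ for aerial $v$, $\bar a+1=\overline{a+1}$ for $a<m$, and
$\bar m+1=\bar0$. The following criterion is implicit in \cite{FS,WC}.

\st{Lemma.} {\it The component $\U^\varphi_n$ is cyclic on $\Td$ in all
dimensions if and only if, for every $m\ge1$ and every monomial $\Theta$ of
top degree in the $\omega_{iv}$,}
\begin{equation}\label{cyc}
\int_{C_{n,m}}\Theta=(-1)^m\int_{C_{n,m}}\rho\,\Theta .
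\end{equation}

\pf Rotating the boundary vertices turns $\sum\omega_{iv}e_{iv}$ into
$\sum\omega_{i,v+1}e_{iv}$. By \eqref{ibp} this equals
$\sum(\rho\,\omega_{iv})e_{iv}$, in which no $e_{i\bar0}$ occurs. Now compare
the coefficients of the graphs.\epf

\subsection{}\label{s22}
We first show that radial twists satisfy \eqref{cyc}. As in \cite{FS}, view
$C_{n,m}$ as a space of configurations with $m+1$ boundary points modulo
${\rm PSL}_2(\R)$, the point $\bar0$ being at infinity. Let $R$ be the
diffeomorphism of $C_{n,m}$ that renames $\bar a+1$ as $\bar a$. It multiplies
the orientation by $(-1)^m$.

For $\varphi^h$, the form $2\pi\omega_{iv}$ is the differential of the angle
between the geodesics from $p_i$ to $\bar0$ and to $v$. Angles add, so
\begin{equation}\label{R}
R^*\omega_{iv}=\rho\,\omega_{iv}.
\end{equation}
A radial twist adds the $R$-invariant form $dF(r(p_i,p_j))/2\pi$ to
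$\omega_{ij}$. It does not change $\omega_{i\bar a}$, because $r=\infty$ along
the whole outer boundary of $\overline C_{2,0}$. Hence \eqref{R} remains true,
and \eqref{cyc} follows by change of variables.

\st{Remark.} The logarithmic propagator \cite{ARTW} and the family of
\cite{RW} are not angle functions, but they differ from the harmonic form by
multiples of $d\log\tanh(r/2)$. Their weights converge by those papers, so the
same argument shows that they give cyclic morphisms.

\subsection{}\label{s23}
In Sections \ref{s23}--\ref{s25} we assume \eqref{cyc} for $n=2$ and prove
that $\varphi$ is a radial twist. Normalize $p_1=\sqrt{-1}$ and write
$p_2=z=x+\sqrt{-1}\,y$. Let $X_m$ be the space of all $(z;t_1<\dots<t_m)$,
that is, $C_{2,m}$ with the locus $z=p_1$ added.

Let $\psi:\R\to\R$ be the lift of $\varphi(p_1,t)/2\pi$ normalized by
$\psi(-\infty)=0$. The function $\varphi$ has the same winding number as
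$\varphi^h$, so $\psi(+\infty)=1$. Since $\psi$ is smooth on
$[-\infty,\infty]$, its derivative is uniformly continuous and is $O(t^{-2})$.
We do not assume that $\psi$ is monotone. The harmonic case is
$\psi^h(t)=\frac12+\frac1\pi\arctan t$. Put
$$
t_a'=(t_a-x)/y,\qquad s_a=\psi(t_a),\qquad s_a'=\psi(t'_a),\qquad
S=(s,s'):X_m\to\R^{2m}.
$$
Then $\omega_{1\bar a}=ds_a$ and $\omega_{2\bar a}=ds'_a$. Let $\rho$ also
denote the affine map of $\R^{2m}$ that acts on both $s$ and $s'$ by
$$
(s_1,\dots,s_m)\mapsto(s_2-s_1,\dots,s_m-s_1,1-s_1).
$$
With $s_0=0$ and $s_{m+1}=1$, it rotates the $m+1$ gaps $g_a=s_{a+1}-s_a$, and
likewise the gaps $g'_a$.

\st{Lemma.} {\it For every continuous function $\chi$ on $\R^{2m}$ and every
monomial $\Theta$ of degree $m+2$ in the $\omega_{iv}$,}
\begin{equation}\label{mom}
\int_{C_{2,m}}\chi(S)\,\Theta=(-1)^m\int_{C_{2,m}}\chi(\rho S)\,\rho\,\Theta .
\end{equation}
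{\it Moreover, the left side is determined by the weights of $\U_2^\varphi$.}

\pf The map $S$ is bounded and the forms are integrable. So we may assume that
$\chi=\prod_{a=0}^{m-1}g_a^{\,i_a}(g_a')^{j_a}/i_a!\,j_a!$.

For each $a<m$, insert $k_a=i_a+j_a$ new boundary points into the $a$-th gap.
Join $i_a$ of them to $p_1$ and the others to $p_2$, and sum over all ways of
doing so. Apply \eqref{cyc} to these graphs, which have $m+k$ boundary
vertices, $k=\sum k_a$. Then integrate out the new points. By the shuffle
formula for iterated integrals, the left side becomes
$\varepsilon\int\chi(S)\Theta$, where $\varepsilon=(-1)^{\sum k_a(m-a)}$ is
the sign of moving the new points past the old ones.

On the right side every label is shifted by one, so the $a$-th group of new
points lies in the gap $a+1$. The subtracted forms $\omega_{i\bar1}$ have no
component along the fibre. So this side becomes
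$(-1)^{m+k}\cdot(-1)^k\varepsilon\int\chi(\rho S)\rho\,\Theta$.\epf

\subsection{}\label{s24}
\noindent{\bf Key-lemma.} {\it There are $t_0\in\R$ and $\kappa>0$ such that
$\psi(t)=\psi^h((t-t_0)/\kappa)$.}

\pf Let $J=\{t:\psi'(t)\ne0\}$, and let $Z_m$ be the closure of $S(X_m)$.

\medskip\noindent{\it Step 1. Let $t_1<\dots<t_m$ lie in $J$, with $m\ge2$.
For all small $b>0$, the $\rho$-orbit of $S(p_1+b;t)$ lies in $Z_m$.}

By \eqref{mom}, the support of the current $\beta\mapsto\int_{X_m}S^*\beta$ is
$\rho$-invariant, and it lies in $Z_m$. We must rule out cancellation between
different sheets of $S$. We shall insert further points of $J$ into the tuple
so that $S(p_1+b;t)$ lies in the support for all small $b$. This suffices,
because the inserted coordinates can be forgotten after rotating.

Put $\ell(t)=\int_{-\infty}^t|\psi'|$ and $V=\ell(\infty)$. Call
$\sum_{a=0}^m|g_a|$ the length of a tuple. If the length exceeds $V-\epsilon$,
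then
\begin{equation}\label{len}
0\le\ell(t_a)-\sum_{c<a}|g_c|<\epsilon\qquad\text{for all }a.
\end{equation}
Mark two points $t_j<t_k$ of the tuple. Choose $\epsilon$ so small that
$I_j=\{t:|\ell(t)-\ell(t_j)|\le3\epsilon\}$ and the analogous set $I_k$ are
compact intervals in $J$. The variations of $\psi$ on the components of $J$
add up to $V$. So we can insert points of $J$ until the length exceeds
$V-\epsilon$. For the enlarged tuple put $c_0=\min_a|\psi'(t_a)|$. Let $b$ be
so small that
\begin{itemize}
\item the tuple $t-b$ also has length greater than $V-\epsilon$;
\item $|\ell(t_a-b)-\ell(t_a)|<\epsilon$ for all $a$;
\item $\psi'$ varies by less than $c_0/3$ on every interval of length $b$.
\end{itemize}

Consider a sequence $(\tilde z;\tilde t)$ with
$S(\tilde z;\tilde t)\to S(p_1+b;t)$. By \eqref{len}, eventually $\tilde t_j$
and $\tilde t'_j$ lie in $I_j$, where $\psi$ is injective. Hence
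$\tilde t_j\to t_j$ and $\tilde t_j'\to t_j-b$. The same holds for $k$, and
therefore $\tilde z\to p_1+b$. Consequently
$\psi((\,\cdot-\tilde x)/\tilde y)\to\psi(\,\cdot-b)$ uniformly, so for every
$a$
$$
\psi(\tilde t_a)-\psi(\tilde t_a-b)\longrightarrow\psi(t_a)-\psi(t_a-b).
$$
By the mean value theorem, eventually
$|\psi'(\tilde t_a)-\psi'(t_a)|<c_0$. So these two derivatives have the same
sign. Now
$$
S^*(ds_1\cdots ds_m\,ds'_j\,ds'_k)=\pm\frac{t_k-t_j}{y^3}\,
\psi'(t_j')\psi'(t'_k)\prod_a\psi'(t_a)\;dx\,dy\,dt_1\cdots dt_m .
$$
We have shown that this form has a constant nonzero sign on the preimage of a
small neighbourhood of $S(p_1+b;t)$. Multiplying it by a nonnegative bump
function at that point gives a nonzero integral, as required.

\medskip\noindent{\it Step 2. The function $\psi$ is nondecreasing.}

Let $[\mu_-,\mu_+]$ be the closure of the range of $\psi$. By Sard's theorem
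$\psi(J)$ is dense in it. By Step 1 with $m=2$, both $s_2-s_1$ and $1-s_1$ lie
in $[\mu_-,\mu_+]$ whenever $t_1<t_2$ lie in $J$. The second fact gives
$\mu_+=1-\mu_-$.

Suppose $\mu_-<0$. Choose $t_1<t_2$ in $J$ with values close to $\mu_-$ and
$\mu_+$, in either order. Then $|s_2-s_1|$ is close to $1-2\mu_-$, which
exceeds both $|\mu_-|$ and $\mu_+$. This is a contradiction. So $\mu_-=0$,
hence always $s_2\ge s_1$, and $\psi'\ge0$.

\medskip\noindent{\it Step 3. A differential equation for $\psi$.}

Define $v(\psi(t))=\psi'(t)$ and $w(\psi(t))=t\psi'(t)$. By Step 2 these are
well-defined continuous functions on $[0,1]$. They vanish at both ends, so we
regard them as functions on $\R/\Z$. They are linearly independent.

Take $\sigma_0$ and distinct $\sigma_1,\sigma_2,\sigma_3$ such that
$\sigma_0$, $\sigma_a$ and $\sigma_0+\sigma_a\bmod1$ are all regular values of
$\psi$ in $(0,1)$. Such quadruples are dense. Apply Step 1 to the four points
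with values $\sigma_0$ and $\sigma_0+\sigma_a$, and rotate the point with
value $\sigma_0$ to infinity. We get a point of $Z_4$ with $\sigma_1,\sigma_2,
\sigma_3$ among its unprimed coordinates. The corresponding primed coordinates
are
$$
\sigma_a(b)=\sigma_a-b\,\bigl(v(\sigma_0+\sigma_a)-v(\sigma_0)\bigr)+o(b).
$$
Near a regular value, $\psi$ has a smooth inverse. On $X_4$, the number $t'_a$
is an affine function of $t_a$. So the three points
$(\psi^{-1}(\sigma_a),\psi^{-1}(\sigma_a(b)))$ are collinear for all small
$b$. Write this as the vanishing of a determinant, differentiate at $b=0$, and
multiply the $a$-th row by $v(\sigma_a)$. The result is
$$
\det\bigl(v(\sigma_a),\ w(\sigma_a),\ v(\sigma_0+\sigma_a)-v(\sigma_0)\bigr)_{a=1,2,3}=0 .
$$
By continuity this holds for all quadruples. Hence every translate of $v$ lies
in the span of $1,v,w$, and $v$ has at most three nonzero Fourier
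coefficients. Since $v\ge0$, $v\ne0$ and $v(0)=0$, it follows that
$v(s)=c\sin^2\pi ks$ with $c>0$ and an integer $k\ge1$.

Thus $\psi'=c\sin^2\pi k\psi$. A nonconstant solution never takes a stationary
value $j/k$, whereas $\psi$ takes all values in $(0,1)$. So $k=1$, and
integration gives $-\cot\pi\psi=\pi c(t-t_0)$.\epf

\subsection{}\label{s25}
\noindent{\it End of the proof of Theorem A(1).} Put
$L(x+\sqrt{-1}\,y)=x+t_0y+\sqrt{-1}\,\kappa y$. This map preserves the
orientation, fixes the real axis, and commutes with real translations and
dilations. Therefore $\tilde\varphi(p,q)=\varphi(L^{-1}p,L^{-1}q)$ has the
same weights as $\varphi$. By the Key-lemma its boundary function is $\psi^h$.
Its behaviour on the collision stratum may differ from that of an angle
function, but Section \ref{s23} used only the winding number there. So
\eqref{mom} holds for $\tilde\varphi$, and
$f=(\tilde\varphi-\varphi^h)/2\pi$ is a single-valued real function on
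$C_{2,0}$.

Take $m=2$. Now $S$ is a diffeomorphism of $X_2$ onto an open subset of
$\R^4$, and $SR=\rho S$. For every $3$-form $\beta$ on $\R^4$, formula
\eqref{mom} gives
$$
\int\omega_{12}\wedge S^*\beta=\int(\omega_{12}-\omega_{1\bar1})\wedge S^*\rho^*\beta .
$$
Change variables by $R$ on the left, and use \eqref{R} for the harmonic part
of $\omega_{12}$. This leaves $\int(R^*df-df)\wedge S^*\rho^*\beta=0$. As
$\beta$ is arbitrary, $R^*f-f$ is constant on the connected space $C_{2,2}$.
The constant is zero because $R^3=1$. So $f(p,q)$ does not depend on which
boundary point is placed at infinity. In other words $f$ is
${\rm PSL}_2(\R)$-invariant, and hence a function of $r$.

Finally, let $q$ tend to $p$ in the direction $e^{\sqrt{-1}\vartheta}$. Then
$2\pi f$ tends to $\arg(L^{-1}e^{\sqrt{-1}\vartheta})-\vartheta$ plus a
constant. For a function of $r$, this limit cannot depend on $\vartheta$. Thus
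$L$ preserves all directions, and $L=1$. So $\varphi$ is a radial twist.

If two radial twists have the same weights, the last sentence of Lemma
\ref{s23} gives $\int(dF_1-dF_2)\wedge S^*\beta=0$ for all $\beta$. Hence
$dF_1=dF_2$.\epf

\subsection{}\label{s26}
\noindent{\it Proof of Theorem A(2).} If $\lambda$ is affine, the operator
$\dv=\sum\partial_{\theta_k}(\partial_{x_k}+\partial_k\lambda)$ has constant
coefficients. So partial derivatives of divergence-free fields are
divergence-free, and \eqref{ibp} remains valid. Then \eqref{cyc} gives
cyclicity as before.

For the converse we examine the star-product at second order, where a failure
of closedness for non-constant densities was noticed in \cite{Ku}. Subscripts
on $f,g,\lambda$ denote derivatives. For a Poisson structure $\pi$, the
second-order term is
$$
B_2(f,g)=\tfrac12\pi^{ij}\pi^{kl}f_{ik}g_{jl}
+\tfrac13\pi^{ij}\partial_j\pi^{kl}(f_{ik}g_l-f_kg_{il})
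-\nu\,\partial_l\pi^{ij}\partial_j\pi^{kl}f_ig_k .
$$
The coefficients $\frac12$ and $\frac13$ are those of \cite{K} and are forced
by associativity. The constant $\nu$ might depend on $\varphi$. Suppose
$\partial_j(e^\lambda\pi^{ij})=0$, and put
\begin{gather*}
X=\int\pi^{ij}\partial_j\pi^{kl}f_{ik}g_l\,\Omega,\qquad
Y=\int\partial_l\pi^{ij}\partial_j\pi^{kl}f_ig_k\,\Omega,\\
W=\int\lambda_{jk}\pi^{ij}\pi^{kl}f_ig_l\,\Omega .
\end{gather*}
Integration by parts in $x_j$ shows that the first term of $B_2$ integrates to
$-X/2$. In particular $X$ is symmetric in $f$ and $g$, so the second term
integrates to $2X/3$. Integration by parts in $x_k$ gives $X=Y+W$. Hence
$$
\int B_2(f,g)\,\Omega=(\tfrac16-\nu)Y+\tfrac16W .
$$
If $B_2$ is cyclic, the left side vanishes, as one sees by taking $f_0=1$. For
$\lambda=0$ and the linear Poisson structure of $\mathfrak{so}_3$ we have
$Y\not\equiv0$. So part (1) gives $\nu=\frac16$.

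Now let $\lambda$ be arbitrary and take $\pi=e^{-\lambda}a\wedge a'$, with
linearly independent constant vectors $a,a'$. This is a divergence-free
Poisson structure. The vanishing of $W$ for all $f,g$ says that the Hessian of
$\lambda$ vanishes on the plane of $a$ and $a'$. So $\lambda$ is affine.\epf

\section{Algebra of cyclic formality morphisms}\label{s3}

\subsection{}\label{s31}
Let $\fg$ be the product, over all types $(n,m)$, of the spaces of
$S_n$-invariant $\K$-linear combinations of graphs. A graph with $E$ edges has
degree $2n+m-1-E$. We call $n$ the {\it arity} and $2n+m-1$ the {\it order}.

Elements of $\fg$ define maps $S^+(T[1])\to D$, and $\fg$ is a dg Lie algebra
for the convolution bracket. Its differential is $d=d_H+\delta$. Here
$d_H=[\mu,\cdot\,]$, where $\mu$ is the product of functions, and $\delta$ is
precomposition with the Schouten bracket. Arity and order are additive under
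the bracket, and both define complete filtrations. All structure constants are
rational. So by Section \ref{s21}, identities between graphs can be checked on
smooth divergence-free fields.

A stable formality morphism is a Maurer--Cartan element $\alpha\in\fg^1$ whose
arity one part $\alpha_1$ is the HKR map. Homotopy is the gauge action of
$\exp\fg^0$. This action preserves $\alpha_1$, since $\fg^0$ vanishes in arity
one. These are the definitions of \cite{D1}. Let $\fh\subset\fg$ be the dg Lie
subalgebra of elements that map $\Td$ to $\Dc$. Cyclic morphisms are those
lying in $\fh$, and cyclic homotopy is the action of $\exp\fh^0$. Note that
$\alpha_1\in\fh$.

We use two known theorems.
\begin{itemize}
\item[(GM)] A morphism of complete filtered dg Lie algebras that is a
quasi-isomorphism on the associated graded complexes induces a bijection on
gauge classes of Maurer--Cartan elements \cite{DR2}.
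\item[(GC)] The full directed graph complex $\dfGC$ without loops has no
cohomology in negative degrees \cite[Theorem 1.1]{W1}, \cite[Section 3]{DR1}.
This complex consists of the $S_n$-invariant polynomials in the $e_{ij}$,
$i\ne j$, with degree $2n-2-E$.
\end{itemize}

\subsection{}\label{s32}
We first make the problem linear. The idea is that of the noncommutative
Darboux theorem \cite{KS}; compare also \cite{TV}.

Regard the arguments $f_a$ as odd and use the Koszul sign rule. Let $\tau$
move the last letter of a word to the front, and let $N=\sum\tau^j$ be the sum
of all rotations. Put $B(f,g)=\int fg\,\Omega$, so that $B\tau=-B$. For
$\eta\in D$ put $\langle\eta\rangle=B(1\otimes\eta)$. This identifies $D$ with
the graded space $\cP$ of integrals of polydifferential expressions in at
least one argument. The cochain $\eta$ is cyclic if and only if
$\langle\eta\rangle\tau=\langle\eta\rangle$.

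For $\xi\in D$ with $k$ arguments, put $\xi_0=\xi\otimes1\otimes\dots\otimes1$.
The usual actions of $\xi$ on the Hochschild chains and on the bar complex are
given, on words of length $l\ge k$, by
$$
L_\xi=\sum_{j=1}^{l-k}\tau^j\xi_0\tau^{-j}+\sum_{j=0}^{k-1}\xi_0\tau^j,\qquad
L'_\xi=\sum_{j=0}^{l-k}\tau^j\xi_0\tau^{-j}.
$$
They vanish on shorter words. These formulas give
\begin{equation}\label{connes}
L_\xi(1-\tau)=(1-\tau)L'_\xi,\qquad NL_\xi=L'_\xi N .
\end{equation}
The rule $\xi\cdot\Phi=-(-1)^{|\xi||\Phi|}\Phi L_\xi$ makes $\cP$ a dg
$D$-module with differential $\mu\,\cdot\,$. Let $\cP'$ be the same space with
the action defined by $L'$.

\st{Lemma.} {\it For all $\xi,\eta\in D$,
\begin{equation}\label{coc}
\xi\cdot\langle\eta\rangle-(-1)^{|\xi||\eta|}\eta\cdot\langle\xi\rangle
=\langle[\xi,\eta]\rangle-B(\xi\otimes\eta)N .
\end{equation}
If $\xi$ is cyclic, then $\xi\cdot\langle\eta\rangle=\langle[\xi,\eta]\rangle$.}

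\pf Let $\xi$ have $k$ arguments, and put $\varepsilon=(-1)^{|\xi||\eta|}$.
From the definitions,
$$
\xi\cdot\langle\eta\rangle=-\varepsilon\langle\eta\circ\xi\rangle
-B(\xi\otimes\eta)\sum_{j<k}\tau^j,\qquad
\varepsilon B(\eta\otimes\xi)=-B(\xi\otimes\eta)\tau^k .
$$
Use the first formula also with $\xi$ and $\eta$ exchanged. By the second
formula, the two partial sums of rotations combine to $N$. This gives
\eqref{coc}. If $\xi$ is cyclic, then
$\langle\xi\rangle L_\eta=\langle\xi\rangle\eta_0N$. So
$\eta\cdot\langle\xi\rangle=\varepsilon B(\xi\otimes\eta)N$, and we substitute
this in \eqref{coc}.\epf

Let $P$ and $P'$ be the spaces of maps from $S^+(\Td[1])$ to $\cP$ and $\cP'$
that are given by graphs. As graded spaces both are copies of $\fg$. By
\eqref{ibp}, they carry the operator $\tau$ and are dg $\fg$-modules. By
\eqref{connes} the invariants $P^\tau$ form a submodule. Put $Q=P/P^\tau$, and
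let $c(\xi)\in Q$ be the class of $\langle\xi\rangle$.

The map $c:\fg\to Q$ is onto, with kernel $\fh$. By the lemma it is a chain
map, since $\mu$ is cyclic, and it is a Lie algebra $1$-cocycle. Hence
$$
\widehat Q=\K\oo\oplus Q,\qquad \deg\oo=0,\quad d\oo=0,\quad \xi\cdot\oo=c(\xi),
$$
is a dg $\fg$-module. For a stable formality morphism $\alpha$, write
$d_\alpha=d+\alpha\,\cdot\,$ for the twisted differential on any of these
modules. Then $d_\alpha\oo=c(\alpha)$, so {\it $\alpha$ is cyclic if and only
if $d_\alpha\oo=0$}.

\subsection{}\label{s33}
\noindent{\bf Lemma.} {\it The complex $(P',d_\alpha)$ is acyclic, and
$H^j(P,d_\alpha)=0$ for $j\le0$.}

\pf Filter both complexes by arity. On the associated graded of $P'$, the
differential is dual to the bar differential. Inserting the function $1$ as
the first argument is a contracting homotopy. This proves the first claim.

For $P$, the parts of $d_\alpha$ that raise the arity by at most one are
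$\mu\,\cdot$, $\delta$ and $\alpha_1\,\cdot\,$. Both $\mu$ and $\alpha_1$ are
cyclic. So by Lemma \ref{s32} these parts agree with $d_H$, $\delta$ and
$[\alpha_1,\cdot\,]$ on $\fg$. The $d_H$-cohomology is spanned by the graphs
with univalent, antisymmetrized boundary vertices \cite[Appendix A]{D1}. It is
therefore the complex $\mathcal C$ of Chevalley cochains $S^+(T[1])\to T$
given by graphs without loops. We give $\mathcal C$ the degree $2n-2-E$, where
$E$ counts the edges between aerial vertices; this is one less than the degree
in $P$. As the filtration is complete, it suffices to show that
$H^{<0}(\mathcal C)=0$. We adapt the argument of \cite{D1,W2}.

The arity $n$ part of $\mathcal C$ is
$(\Lambda[e_{ij}]\otimes\K[[h_1,\dots,h_n]])^{S_n}$. Here the $\theta$ are no
longer set to zero, and $h_i=\sum_k\theta_k\partial^{(i)}_{\theta_k}$, with
the coefficient $\theta_k$ belonging to the output. We draw each factor $h_i$
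as a {\it hair} at the vertex $i$. Up to an overall sign, the differential is
$$
\Gamma\mapsto\sum_{i\ne j}\Bigl(e_{ij}+e_{ji}+e_{ji}\frac{\partial}{\partial h_j}\Bigr)\Gamma_{\hat\imath}
-\sum_{i<j}(e_{ij}+e_{ji})\,\Gamma_{i+j}.
$$
In $\Gamma_{\hat\imath}$ the vertex $i$ is not used. In $\Gamma_{i+j}$ the
edges and hairs of one vertex are distributed between $i$ and $j$ in all ways.
The hairless part of $\mathcal C$ is $\dfGC$.

The differential acts separately on each connected component of a graph. The
degree of a graph with $k$ components is the sum of their degrees plus
$2(k-1)$. By the K\"unneth formula we may therefore restrict to connected
graphs.

Call a vertex a {\it pike} if it has one incoming edge, no outgoing edge and
no hair. After cancellation, the differential is $\delta'+\delta''$. The part
$\delta'$ consists of the splittings of a vertex in which both new vertices
inherit an edge or a hair. It preserves the number of pikes. The part
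$\delta''$ turns a hair into an edge ending at a new pike. It also sends the
hairless one-vertex graph to the graph with one edge. So $\delta''$ preserves
the {\it core} of a graph, which is what remains after erasing pikes and
hairs.

Fix a core. Its $\delta''$-complex consists of the invariants, under the
automorphisms of the core, of a tensor product over its vertices. Each factor
is $\K[[h]]\otimes\Lambda[p]$, where $p$ stands for a pike, with differential
$p\,\partial/\partial h$. The cohomology of this factor is spanned by $1$.
There are two exceptions.
\begin{itemize}
\item At a vertex that would be a pike in the core, the element $1$ is absent.
That factor is acyclic.
\item If the core is a single vertex, then also $\delta''1=p$. The cohomology
is spanned by the degree zero cocycle $h-1$.
\end{itemize}
For fixed $E-n$, each degree involves only one value of $n$, so the spectral
sequence of this bicomplex converges. Hence the connected part of $\mathcal C$
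is quasi-isomorphic to $\K(h-1)\oplus\mathcal C_0$. Here $\mathcal C_0$ is the
complex of connected graphs with $n\ge2$ and with neither hairs nor pikes.
Since $\delta'$ preserves the number of pikes, $\mathcal C_0$ is a direct
summand of $\dfGC$. Now apply (GC).\epf

\subsection{}\label{s34}
\noindent{\bf Key-lemma.} {\it We have $H^j(Q,d_\alpha)=0$ for $j\le1$.}

\pf By \eqref{connes}, composition with $1-\tau$ and with $N$ gives Connes'
exact sequence of complexes
$$
0\to Q\xrightarrow{1-\tau}P'\xrightarrow{N}P\xrightarrow{1-\tau}P'\xrightarrow{N}P\to\cdots .
$$
Let ${\rm Tot}$ be the product total complex of the columns $P',P,P',\dots$,
numbered $0,1,2,\dots$. The horizontal maps preserve the order, while
$d_\alpha$ strictly raises it. The filtration by order is complete, so
$Q\to{\rm Tot}$ is a quasi-isomorphism.

The column $i$ enters ${\rm Tot}^j$ through its degree $j-i$. For $j\le1$ it
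has no cohomology in that degree, by Lemma \ref{s33}: the even columns are
acyclic, and $j-i\le0$ for odd $i$. So the components of a cocycle of degree
$j$ can be removed one column at a time. This process converges in the
product.\epf

\noindent{\it Proof of Theorem B(1).} For $\xi\in\fg^0$ we have
\begin{equation}\label{orb}
e^\xi\,\oo=\oo+\sum_{j\ge0}\frac{\xi^j\cdot c(\xi)}{(j+1)!}.
\end{equation}
The map $c$ is onto in each arity, and the terms with $j\ge1$ raise the arity.
By induction, $\exp\fg^0$ acts transitively on $\oo+Q^0$. The stabilizer of
$\oo$ is $\exp\fh^0$. Under the gauge action,
$d_{g*\alpha}=g\,d_\alpha\,g^{-1}$. Therefore
\begin{equation}\label{lin}
g^{-1}*\alpha\ \text{ is cyclic}\quad\Longleftrightarrow\quad d_\alpha(g\oo)=0 .
\end{equation}
The element $c(\alpha)=d_\alpha\oo$ is a cocycle in $Q^1$. By the Key-lemma it
equals $-d_\alpha y$ for some $y\in Q^0$. Choose $g$ with $g\oo=\oo+y$. Then
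$g^{-1}*\alpha$ is cyclic.

Now suppose that both $\alpha$ and $g^{-1}*\alpha$ are cyclic. Then $g\oo-\oo$
is a cocycle in $Q^0$, so it equals $d_\alpha z$ for some $z\in Q^{-1}$. For
$\zeta\in\fg^{-1}$, the element $g_1=\exp(d_\alpha\zeta)$ fixes $\alpha$.
Since $d_\alpha\oo=0$, we have $c(d_\alpha\zeta)=d_\alpha c(\zeta)$, and
\eqref{orb} gives
$$
g_1\oo=\oo+d_\alpha\sum_{j\ge0}\frac{(d_\alpha\zeta)^j\cdot c(\zeta)}{(j+1)!}.
$$
By induction on the arity, choose $\zeta$ so that the last sum equals $z$.
Then $g_1^{-1}g$ fixes $\oo$, so it lies in $\exp\fh^0$. Finally
$(g_1^{-1}g)^{-1}*\alpha=g^{-1}*\alpha$.\epf

\subsection{}\label{s35}
Now allow a loop $e_{ii}$ at each aerial vertex, and give the vertex a label
$j_i\ge0$. Such a graph acts on the arguments $u^{j_i}\gamma_i$, and the
labels lower its degree by $2\sum j_i$. As in Section \ref{s31}, we obtain a
dg Lie algebra $\fg_u$ of maps $S^+(T[u][1])\to D$. Its differential is
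$d_H+\delta+\partial$, where $\partial$ is precomposition with $u\dv$. Let
$\fh_u$ be the subalgebra of maps with values in $\Dc$. It consists of the
invariants of the rotation of the boundary vertices, which acts on graphs with
loops by integration by parts.

Restriction to $\Td\subset T[u]$ gives morphisms $\fg_u\to\fg$ and
$\fh_u\to\fh$. They delete every graph that has a loop or a nonzero label. A
full cyclic formality morphism is a Maurer--Cartan element of $\fh_u$ whose
restriction begins with the HKR map. Homotopy is the action of $\exp\fh_u^0$.

\st{Lemma.} {\it Both restriction maps are onto. Both are quasi-isomorphisms
on the associated graded complexes of the filtration by order.}

\pf On the associated graded only $\partial$ survives. It acts at one vertex
at a time, lowering the label by one and adding a loop. Fix the underlying
graph without loops and labels. Its complex is a tensor product, over the
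aerial vertices, of complexes with basis $(j,\epsilon)$, where $j\ge0$ and
$\epsilon\in\{0,1\}$ is the number of loops. The differential is
$(j,0)\mapsto\pm(j-1,1)$ for $j\ge1$. The cohomology of each factor is spanned
by $(0,0)$. This proves the claim for $\fg_u$. Both $\partial$ and restriction
commute with the rotation, and taking invariants of a finite group is exact.
This proves the claim for $\fh_u$.\epf

\noindent{\it Proof of Theorem B(2).} By the lemma and (GM), restriction is a
bijection on gauge classes. So a cyclic $\alpha$ is gauge equivalent to the
restriction of a Maurer--Cartan element of $\fh_u$. Since $\fh_u^0\to\fh^0$ is
onto, the gauge transformation lifts, and $\alpha$ is itself such a
restriction.

Take two full cyclic formality morphisms. Their linear parts differ by a
cocycle in the arity one part of the kernel of restriction. This kernel is
acyclic, so the two linear parts are chain homotopic maps $T[u]\to\Dc$. The
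morphism of \cite{WC} is a full cyclic formality morphism, and it is a
quasi-isomorphism. Hence so is every other one over $\C$.\epf

The corollary in Section \ref{s1} follows from Theorem B and from the results
of \cite{D1,D2} recalled there.

\section{Globalization}\label{s4}

\subsection{}\label{s41}
The globalization in \cite{WC} applies to a local morphism $\mathcal V$ with
Kontsevich's properties P1)--P5). Three of them hold for every full cyclic
formality morphism: it is defined on formal $\R^d$, it is
${\rm SL}_d$-equivariant, and $\mathcal V_1$ is the identity on
divergence-free vector fields. The other two say that, for $n\ge2$, the
component $\mathcal V_n$ vanishes when all arguments are divergence-free
vector fields, and also when one argument is a divergence-free linear vector
field.

\st{Theorem.} {\it Over $\R$ or $\C$, every homotopy class of full cyclic
formality morphisms contains one with these properties. It therefore gives an
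$L_\infty$-quasi-isomorphism $T(M)[u]\to\Dc(M)$ for every manifold $M$ with a
volume form.}

\pf We follow the non-cyclic argument of \cite{D3}. Let $\U=\U^{\varphi^h}$,
and let $\mathcal V$ be the morphism of \cite{WC}. It restricts to $\U$ on
$\Td$ and has the five properties.

By \cite{D1,W1}, every stable formality morphism is homotopic to
$\U\circ\exp\gamma_0$ for some degree zero cocycle $\gamma_0$ of Kontsevich's
complex of graphs with at least trivalent vertices. By \cite{MW}, $\gamma_0$
extends to a series $\gamma_0+u\gamma_1+\cdots$ of such graphs whose
exponential is an $L_\infty$-automorphism $\mathcal F$ of $T[u]$. We have
$\mathcal F_1=1$. The graphs of the higher components have at least trivalent
vertices, so they vanish when all arguments are vector fields, and when one
argument is a linear vector field. Hence $\mathcal V\circ\mathcal F$ has the
five properties.

It remains to identify its class. Let ${\rm pr}:T[u]\to T$ put $u=0$. The
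elements $\mathcal V$ and $\U\circ{\rm pr}$ of $\fg_u$ have the same
restriction. By Lemma \ref{s35} and (GM) they are gauge equivalent. So
$\mathcal V\circ\mathcal F$ is gauge equivalent to
$\U\circ{\rm pr}\circ\mathcal F=\U\circ\exp\gamma_0\circ{\rm pr}$. Its
restriction is therefore homotopic to $\U\circ\exp\gamma_0$. By Theorem B, all
classes arise in this way.\epf

\subsection{Consequences}\label{s42}
To pass from cyclic star-products to closed ones, we must control the unit.
Call an element of $\fg$ {\it normalized} if, in each of its graphs, every
boundary vertex has an incoming edge. These elements form a dg Lie subalgebra
$\fn$. The inclusion $\fn\subset\fg$ is a $d_H$-quasi-isomorphism in each
arity, so (GM) applies to it.

\st{Theorem.} {\it Over any field $\K$ of characteristic zero, every stable
formality morphism is homotopic to one that is both cyclic and normalized.}

\pf We first show that if one such morphism $\beta$ exists over $\K$, then
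every class contains one. By \cite[Theorem 6.8]{D1}, every class contains
$\beta\circ\exp\gamma$ for some degree zero cocycle $\gamma\in\dfGC$, and it
depends only on the cohomology class of $\gamma$. This composite is
normalized.

Let $\nabla$ be multiplication by $\sum_{i\ne j}e_{ij}$. On divergence-free
arguments it computes the divergence of the output. So the composite is cyclic
if $\nabla\gamma=0$. The operator $\nabla$ anticommutes with the differential
$\delta$ of $\dfGC$, and it is exact in each arity $n\ge2$.

To arrange $\nabla\gamma=0$, we may assume that $\gamma=\gamma_0$ has a single
arity $n$. As in \cite{MW}, (GC) gives elements $\gamma_k$ of degree $-2k$ and
arity $n-k$ with $\delta\gamma_{k+1}=-\nabla\gamma_k$. Let $\gamma_k$ be the
last nonzero one, so that $\nabla\gamma_k=0$. If $k\ge1$, its arity is at
least $2$, so $\gamma_k=\nabla\eta$. Replace $\gamma_{k-1}$ by
$\gamma_{k-1}-\delta\eta$. This element is killed by $\nabla$, so the sequence
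becomes shorter. Repeating this, we reach a cocycle that is cohomologous to
$\gamma$ and is killed by $\nabla$.

Over $\R$ we can take $\beta=\U^{\varphi^h}$. It remains to find $\beta$ over
$\Q$. Choose a normalized rational morphism $\alpha$, using \cite{D2} and
(GM). The formula for $L_\xi$ shows that $c(\fn)$ is an $\fn$-submodule of
$Q$. By \eqref{orb}, the orbit of $\oo$ under $\exp\fn^0$ is
$\oo+c(\fn^0)$. So by \eqref{lin}, the group $\exp\fn^0$ can make $\alpha$
cyclic if and only if
$$
d_\alpha y=-c(\alpha),\qquad y\in c(\fn^0),
$$
has a solution. By the first part and (GM), it has a real solution. This is a
system of linear equations with rational coefficients, each involving finitely
many unknowns. Applying a $\Q$-linear retraction $\R\to\Q$ to a real solution
gives a rational one.\epf

\noindent{\bf Corollary.} {\it Let $\alpha$ be a stable formality morphism
over $\K\subset\C$, and let $\pi$ be a divergence-free Poisson structure on
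$\R^d$. The star-product defined by $\alpha$ is equivalent to a star-product
with unit $1$ that satisfies
$$
\int(f*g)\,h\,\Omega=\int f\,(g*h)\,\Omega,\qquad
\int f*g\,\Omega=\int fg\,\Omega
$$
for compactly supported $f,g,h$. The new product and the equivalence are given
by universal sums of graphs with coefficients in $\K$. In particular, there is
a universal closed star-product with rational coefficients.}

\pf Evaluate the morphism and the homotopy given by the theorem on
$\hbar\pi$. Cyclicity gives the first identity, and normalization gives
$1*f=f*1=f$. The second identity is the first one with $h=1$.\epf

\end{document}
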